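\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\gal}{Gal}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Qab}{\mathbb{Q}^{\mathrm{ab}}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{cor}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[Theorem]{Question}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}

\title{On the smallest invariant factor of reductions of elliptic curves modulo primes in arithmetic progressions}
\author{Claude}
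\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve over $\Q$ and, for a good prime $p$, let $d_p(E)$ be the smaller invariant factor of $\tilde{E}_p(\F_p)$. Jones and Lee found arithmetic progressions on which the $2$- and $3$-division fields together prevent $d_p(E)=1$, and classified such obstructions for curves lying in infinite modular families. We classify the obstructions to $d_p(E)=m$ for every $m$, every $E$ and every progression. Apart from an evident incompatibility, the expected density vanishes only because of one of the primes $2$, $3$, $5$, or because of the pair $\{2,3\}$. In all other cases we bound it from below, with an absolute implied constant. For the trivial progression this proves a conjecture of Milner and Shotton. The classification assumes neither GRH nor a positive answer to Serre's uniformity question.
\end{abstract}

\maketitle

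\section{Introduction and statement of results}

Let $E$ be an elliptic curve over $\Q$ of conductor $N_E$. For a prime $p\nmid N_E$, the points of the reduced curve form a group
\[
\tilde{E}_p(\F_p)\simeq \Z/d_p(E)\Z\times\Z/e_p(E)\Z,\qquad d_p(E)\mid e_p(E),
\]
which is cyclic exactly when $d_p(E)=1$. The integer $d_p(E)$ is prime to $p$ and is governed by the division fields $K_d:=\Q(E[d])$: an integer $d$ prime to $p$ divides $d_p(E)$ if and only if $p$ splits completely in $K_d$.

Assuming the Generalized Riemann Hypothesis (GRH), J-P. Serre \cite{serrecours} showed that the primes with $d_p(E)=1$ have a density, which vanishes only when $K_2=\Q$ (see also \cite{cojocarumurty}). R. Gupta and M. R. Murty \cite{guptamurty} proved without GRH that there are infinitely many such primes when $K_2\neq\Q$. The problem was later extended in two directions. A. C. Cojocaru \cite{cojocaru} replaced the value $1$ by an arbitrary $m$, while J. Brau \cite{brau} and Y. Akbal and A. M. G\"ulo\u{g}lu \cite{akbalguloglu} confined $p$ to an arithmetic progression.

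To discuss both extensions at once, fix $m,a,n\in\N$ with $\gcd(a,n)=1$ and put
\[
\pi_{E,m,a,n}(x):=\left|\{p\leq x: p\nmid N_E,\ p\equiv a \bmod n,\ d_p(E)=m\}\right|.
\]
Let $\sigma_a$ be the automorphism $\zeta_n\mapsto\zeta_n^a$ of $\Q(\zeta_n)$. For $d\in\N$, set
\[
L_d:=K_d(\zeta_n),\qquad
\delta(d):=\begin{cases}1&\text{if $\sigma_a$ is trivial on $K_d\cap\Q(\zeta_n)$,}\\0&\text{otherwise.}\end{cases}
\]
The expected density of the primes counted by $\pi_{E,m,a,n}$ is the absolutely convergent sum
\begin{equation}\label{defC}
C_{E,m,a,n}:=\sum_{d\geq1}\frac{\mu(d)\,\delta(md)}{[L_{md}:\Q]}.
\end{equation}

Consider first $m=1$. The constant vanishes if some prime $\ell$ satisfies
\begin{equation}\label{oneprime}
K_\ell\subseteq\Q(\zeta_n)\quad\text{and}\quad\sigma_a|_{K_\ell}=1.
\end{equation}
Akbal and G\"ulo\u{g}lu asked whether this is the only obstruction to cyclicity. N. Jones and S. M. Lee showed that it is not.

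\begin{Theorem}[{\cite[Theorems 1.7 and 1.12]{joneslee}}]\label{JL}
There is an explicit elliptic curve $\mathbb{E}$ over a rational function field in two variables over $\Q$ with the following properties.

\noindent (a) An elliptic curve $E/\Q$ with $j_E\notin\{0,1728\}$ is isomorphic to a specialization of $\mathbb{E}$ if and only if $[K_2:\Q]\leq2$ and $[K_3:\Q]\leq4$. Infinitely many specializations admit a pair $(a,n)$ for which $C_{E,1,a,n}=0$ although no prime satisfies \eqref{oneprime}.

\noindent (b) If $C_{E,1,a,n}=0$, if no prime satisfies \eqref{oneprime}, and if $E$ belongs to an infinite modular curve family of curves having a vanishing constant, then $E$ is isomorphic to a specialization of $\mathbb{E}$.
\end{Theorem}

Part (b) rests on a computer search through modular curves of genus at most one, so it does not see sporadic rational points.

Now consider $n=1$ and general $m$, and write $C_{E,m}:=C_{E,m,1,1}$. For curves without complex multiplication (CM), S. Kim \cite{kim} and A. Milner and J. Shotton \cite{milnershotton} gave sufficient conditions for $C_{E,m}>0$. The latter authors proposed the following, and checked it for the curves in the LMFDB.

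\begin{Conjecture}[\cite{milnershotton}]\label{MS}
If $E/\Q$ has no CM and $C_{E,m}=0$, then $K_{\ell m}=K_m$ for some prime $\ell$.
\end{Conjecture}

Theorem \ref{JL} and Conjecture \ref{MS} address special cases of one question.

\begin{question}\label{mainq}
For which quadruples $(E,m,a,n)$ does $C_{E,m,a,n}$ vanish, and how small can it be when it does not?
\end{question}

For general $m$ the field $K_m$ may contain $K_\ell$, or large parts of it, even when $K_\ell$ is non-abelian. Moreover, $m$ may be divisible by high prime powers, and by primes at which the possible Galois images are not known. The next example shows some of the ways in which the constant vanishes.

\begin{Example}\label{examples}
\noindent (1) The curve $y^2=x^3+13x-34$ has $K_4=K_2$, and the curve $y^2=x^3+405x-9882$ has $K_6=K_2$ (see \cite{danielslozano}). In both cases $C_{E,2}=0$.

\noindent (2) The curve $X_0(11)$ has $K_5=\Q(\zeta_5)$, so $C_{E,m,1,5}=0$ whenever $5\nmid m$.

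\noindent (3) The curve of \cite[Example 1.4]{joneslee} has $K_2=\Q(\sqrt{-6})$ and $K_3=\Q(\sqrt{-3})$. Each good prime $p\equiv3\bmod 8$ splits in one of these two fields, and $C_{E,m,3,8}=0$ whenever $\gcd(m,6)=1$.
\end{Example}

Our main result says that no other prime, and no other combination of primes, is ever responsible.

\begin{Theorem}\label{mainthm}
Let $E$ be any elliptic curve over $\Q$ and let $m,a,n\in\N$ with $\gcd(a,n)=1$.

\smallskip
\noindent (a) We have $C_{E,m,a,n}=0$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $\delta(m)=0$;
\item[(ii)] there is a prime $\ell\in\{2,3,5\}$ with $L_{\ell m}=L_m$ and $\delta(\ell m)=1$;
\item[(iii)] $L_{2m}=L_{3m}$ is a quadratic extension of $L_m$, $\delta(2m)=\delta(3m)=1$ and $\delta(6m)=0$.
\end{enumerate}

\noindent (b) There is an absolute constant $c_0>0$ such that, if none of (i), (ii), (iii) holds, then
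\[
C_{E,m,a,n}\geq c_0\left(\frac{\phi(n)}{n}\right)^{3}\frac{1}{[L_m:\Q]}.
\]

\noindent (c) If (ii) holds with $\ell=5$, then $5\nmid m$ and $K_5/\Q$ is abelian. If (iii) holds, then $3\nmid m$; if in addition $m$ is odd, then $E$ is isomorphic over $\Q$ to a specialization of $\mathbb{E}$.
\end{Theorem}

Thus $\mathbb{E}$ accounts for all obstructions involving more than one prime, for every odd $m$ and with no hypothesis on modular families. Taking $n=1$ gives the following.

\begin{cor}\label{MScor}
Conjecture \ref{MS} is true, and it also holds for CM curves. More precisely, for every $E/\Q$ and $m\in\N$, either $K_{\ell m}=K_m$ for a prime $\ell\leq5$, or $C_{E,m}\geq c_0/[K_m:\Q]$.
\end{cor}
\begin{proof}
For $n=1$ we have $L_d=K_d$ and $\delta(d)=1$ for all $d$, so neither (i) nor (iii) can hold.
\end{proof}

In terms of primes, Theorem \ref{mainthm} reads as follows.

\begin{cor}\label{primescor}
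If one of (i), (ii), (iii) holds, then no good prime $p\geq7$ with $p\equiv a\bmod n$ has $d_p(E)=m$. Otherwise, assuming GRH for the fields $K_\ell$, there are infinitely many such primes, and $\pi_{E,m,a,n}(x)\sim C_{E,m,a,n}\Li(x)$ as $x\to\infty$.
\end{cor}

\begin{remark}
The second half of Corollary \ref{primescor} is the only place where GRH enters. Proofs of GRH for Dedekind zeta functions have recently been announced (see \cite{liu} and its references); we make no use of them.
\end{remark}

The main step toward Theorem \ref{mainthm} is a statement about division fields over the maximal abelian extension $\Qab$ of $\Q$. Let $K^{(\ell)}$ be the compositum of the fields $K_d$ with $\ell\nmid d$.

\begin{Theorem}\label{secondthm}
Let $E$ be an elliptic curve over $\Q$, let $\ell\geq5$ be prime and let $k\geq0$. Then
\[
K_{\ell^{k+1}}\subseteq K_{\ell^k}\cdot K^{(\ell)}\cdot\Qab
\quad\Longleftrightarrow\quad
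\ell=5,\ k=0\text{ and $K_5/\Q$ is abelian.}
\]
\end{Theorem}

The closest earlier results that we know are the classification of abelian division fields by E. Gonz\'alez-Jim\'enez and \'A. Lozano-Robledo \cite{gjlr}, which we use, the study of equalities $K_d=K_{d'}$ by H. Daniels and Lozano-Robledo \cite{danielslozano}, and the classification of the equalities $K_{\ell^{k+1}}=K_{\ell^k}(\zeta_{\ell^{k+1}})$ by Daniels and J. Rouse \cite{danielsrouse}. Using inertia at $\ell$ to separate the $\ell$-adic representation from the others is an idea of Serre \cite{serre72}. The invariance of the commutator subgroup under twisting is used systematically by D. Zywina \cite{zywina}. The translation of a vanishing density into a covering problem appears in \cite{joneslee} for $m=1$ and in \cite{milnershotton} for $n=1$.

\section{Proof of Theorem \ref{secondthm}}

We must produce Galois elements of determinant one that act only on the $\ell$-power torsion. After fixing notation, we describe the inertia groups. The required elements will then be obtained as commutators.

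\subsection{Preliminaries on Galois images}

Let $G\subseteq\GL_2(\hat\Z)=\prod_q\GL_2(\Z_q)$ be the image of $\gal(\overline\Q/\Q)$ acting on the torsion of $E$. We write $g=(g_q)_q$ for its elements, and $c\in G$ for a complex conjugation. For a closed subgroup $U\subseteq\GL_2(\hat\Z)$, let $U(d)$ be its image modulo $d$. By the Kronecker--Weber theorem,
\[
M:=G\cap\SL_2(\hat\Z)
\]
is the closed commutator subgroup of $G$. In particular, $M$ does not change when $E$ is replaced by a quadratic twist. The projections of $G$ and $M$ to $\GL_2(\Z_q)$ are denoted by $G_q$ and $M_q$.

Viewing $\GL_2(\Z_\ell)$ as a subgroup of $\GL_2(\hat\Z)$, we define normal subgroups $P_\ell\subseteq V_\ell\subseteq Z_\ell$ of $G$ by
\[
P_\ell:=G\cap\SL_2(\Z_\ell),\qquad V_\ell:=G\cap\GL_2(\Z_\ell),\qquad
Z_\ell:=\{g\in G: g_q\text{ is scalar for all }q\neq\ell\}.
\]
For a closed subgroup $U\subseteq\GL_2(\Z_\ell)$ and $k\geq0$, the \emph{$k$-th layer} $U^{[k]}$ is the kernel of $U(\ell^{k+1})\to U(\ell^k)$. Thus $U^{[0]}=U(\ell)$. By Galois theory, the containment in Theorem \ref{secondthm} holds if and only if $P_\ell^{[k]}=1$.

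The binomial theorem gives two facts about layers.
\begin{enumerate}
\item[(L1)] The map $x\mapsto x^\ell$ induces an injection $U^{[k]}\to U^{[k+1]}$ if $\ell$ is odd and $k\geq1$, or if $\ell=2$ and $k\geq2$.
\item[(L2)] If $\ell\geq5$ and $x$ has order $\ell$ modulo $\ell$, then $x^\ell\not\equiv I\bmod\ell^2$. So if $\ell$ divides $|U(\ell)|$, all layers of $U$ are nontrivial.
\end{enumerate}

Let $q$ be an odd prime. Since $c$ has eigenvalues $1$ and $-1$, an abelian $G(q)$ lies in a split Cartan subgroup, and only scalar matrices commute with an irreducible $G(q)$. Since $\det G(q)=\F_q^\times$, the projective image is neither $A_4$ nor $A_5$. By Dickson's classification \cite[\S2]{serre72}, for $q\geq5$ the group $G(q)$ is therefore of one of four types:
\begin{enumerate}
\item[(D1)] $\GL_2(\F_q)$;
\item[(D2)] a subgroup of a Borel subgroup;
\item[(D3)] a non-abelian subgroup of the normalizer of a Cartan subgroup;
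\item[(D4)] a group with projective image $S_4$.
\end{enumerate}
Groups of the last two types are irreducible and have order prime to $q$. An irreducible $G(3)$ is either a $2$-group or $\GL_2(\F_3)$, and the latter has projective image $S_4$.

We will use the following known results.

\begin{Theorem}\label{known}
Let $E$ be an elliptic curve over $\Q$.

\noindent (a) (\cite{mazur}, \cite{kenku}) $E$ has no rational cyclic isogeny of prime degree greater than $163$, nor of degree $50$, $75$ or $98$. If it has one of prime degree $\ell\geq17$, then it has potentially good reduction at $\ell$.

\noindent (b) (\cite{bpr}, \cite{bdmtv}) If $\ell\geq11$ and $G(\ell)$ normalizes a split Cartan subgroup, then $E$ has CM.

\noindent (c) (\cite{gjlr}) If $G(d)$ is abelian, then $d\in\{1,2,3,4,5,6,8\}$.
\end{Theorem}

We also need two simple lemmas. A group of matrices is called \emph{scalar} if all of its elements are.

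\begin{lemma}\label{commutator}
We have $[Z_\ell,G]\subseteq P_\ell$. If $\ell$ is odd, $G(\ell)$ is irreducible and $Z_\ell(\ell)$ is not scalar, then $P_\ell(\ell)\neq1$. If moreover $G(\ell)$ has projective image $S_4$, then $P_\ell(\ell)$ is not scalar.
\end{lemma}
\begin{proof}
The first claim is clear. The second holds because the centre of $G(\ell)$ is scalar, and the third because the centre of $S_4$ is trivial.
\end{proof}

Composition factors and chief factors of a profinite group will mean those of its finite continuous quotients. All chief factors are taken with respect to conjugation by $G$.

\begin{lemma}\label{subdirect}
Let $A$ be a closed subgroup of a product $\prod_qA_q$ of profinite groups which surjects onto each $A_q$. Every composition factor of $A$ is a composition factor of some $A_q$. If $G$ acts continuously and compatibly on these groups, the same holds for chief factors, together with their $G$-action.
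\end{lemma}
\begin{proof}
We may assume that the product has finitely many factors, all finite. Filter $A$ by the kernels of its projections to the first $i$ factors. Each graded piece is a normal subgroup of some $A_q$, and the Jordan--H\"older theorem applies.
\end{proof}

\subsection{Inertia groups}

Let $I_\ell\subseteq G$ be the image of an inertia group at $\ell$, and let $W_\ell\subseteq I_\ell$ be the image of wild inertia. The determinant maps $I_\ell$ onto $\Z_\ell^\times\subseteq\hat\Z^\times$. We recall two standard descriptions (see \cite{serretate} and \cite[\S\S1.12, 5.6]{serre72}).

Suppose that $E$ has potentially good reduction at $\ell$. The projection $\Phi_\ell$ of $I_\ell$ to $\prod_{q\neq\ell}\SL_2(\Z_q)$ is then finite and injects into each factor. Its order $e$ is the degree of the smallest extension $F$ of $\Q_\ell^{\mathrm{nr}}$ over which $E$ has good reduction, and $\Phi_\ell$ embeds in the automorphism group of the reduced curve. Hence $e\mid24$, and $e\in\{1,2,3,4,6\}$ if $\ell\geq5$. If $\ell\nmid e$, then $\Phi_\ell$ is cyclic. As the only involution in $\SL_2(\Z_q)$ is $-I$, in that case we have
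\begin{equation}\label{powers}
\tau^e\in V_\ell\quad\text{and}\quad\tau^f\in Z_\ell\quad\text{for all }\tau\in I_\ell,\qquad\text{where } f:=e/\gcd(e,2).
\end{equation}

Suppose instead that $E$ has potentially multiplicative reduction at $\ell$. Then $E$ has no CM, and in a suitable basis each $\tau\in I_\ell$ has the form
\begin{equation}\label{tate}
\pm\begin{pmatrix}\det\tau&*\\0&1\end{pmatrix}.
\end{equation}
After a quadratic twist the reduction is multiplicative and the sign is always $+$.

In both cases $W_\ell\subseteq V_\ell$ for $\ell\geq5$.

\begin{lemma}\label{inertia}
Let $\ell\geq5$ and suppose that $\ell\nmid|G(\ell)|$.

\noindent (a) Some element of $W_\ell$ is non-scalar modulo $\ell^2$.

\noindent (b) If $E$ has potentially good reduction at $\ell$, then there are $\tau\in I_\ell$ and $r\in\{\ell-1,\ell+1\}$ such that the image of $\tau^f\in Z_\ell$ in $\PGL_2(\F_\ell)$ has order $r/\gcd(f,r)$. This order is at least $(\ell-1)/3>1$.
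\end{lemma}
\begin{proof}
In the potentially multiplicative case, (a) follows from \eqref{tate} by taking an element of $W_\ell$ of determinant $1+\ell$. So assume that the reduction is potentially good. A quadratic twist affects neither the assertions nor $f$, so we may assume $e\in\{1,3,4\}$. Let $\tau\in I_\ell$ come from a topological generator of tame inertia. Modulo $\ell$, the element $\tau$ is semisimple, $\det\tau$ generates $\F_\ell^\times$, and $\tau^e$ generates the image of the inertia group of $F$.

Suppose that the reduction over $F$ is ordinary. The inertia group of $F$ contains wild inertia, and it acts on the $\ell$-adic Tate module by triangular matrices with diagonal $(\det,1)$. This gives (a). The element $\tau$ preserves the kernel of reduction in $E[\ell]$, so it lies in a split Cartan subgroup. Put $r=\ell-1$.

Suppose that the reduction over $F$ is supersingular. Normalize the valuation by $v(\ell)=1$, and consider the series $[\ell](T)$ of the formal group over $F$. The part of its Newton polygon between $(1,1)$ and $(\ell^2,0)$ is either a segment or has one break, at a point $(\ell,b/e)$ with $b\in\Z$ and $0<b<e$ (see \cite[\S1.10]{serre72}). A break would give torsion points of valuation $b/(e\ell(\ell-1))$. Since $b<\ell$, this would make $K_\ell$ wildly ramified at $\ell$, contrary to hypothesis.

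So the polygon is a segment, and each point $t$ of order $\ell$ has valuation $1/(\ell^2-1)$. The polygon of $[\ell](T)-t$ is then also a segment, so points of order $\ell^2$ have valuation $1/(\ell^2(\ell^2-1))$. Hence $|W_\ell(\ell^2)|\geq\ell^2$. A scalar $\ell$-group modulo $\ell^2$ has order at most $\ell$, which gives (a). By \cite[\S\S1.9--1.10]{serre72}, the inertia group of $F$ acts on $E[\ell]$ through the $e$-th power of a fundamental character of level two. Thus $\tau^e$ generates the group of $e$-th powers in a non-split Cartan subgroup. It is not scalar, as $e<\ell+1$, so $\tau$ lies in the same Cartan subgroup. Put $r=\ell+1$.

In either case the projective image of $\tau$ lies in a cyclic group of order $r$, and that of $\tau^e$ has order $r/\gcd(e,r)$. This proves (b) for $e\in\{1,3\}$, where $f=e$. Let $e=4$. The projective order of $\tau$ then has the same odd part as $r$. It also has the same $2$-part, because $\det\tau$ is not a square. So $\tau^2$ has projective order $r/2$.
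\end{proof}

Section \ref{criterion} will require a version of this at $3$.

\begin{lemma}\label{three}
If $E$ has potentially good reduction at $3$ and $3\nmid|\Phi_3|$, then $Z_3(3)$ is not scalar.
\end{lemma}
\begin{proof}
Here $e\in\{1,2,4\}$ and $W_3\subseteq V_3$, so we may assume that $W_3(3)=1$. Then $I_3(3)$ is generated by one element $\tau$. It has determinant $-1$, so it is non-scalar of order $2$ or $8$. If $e\leq2$ we are done by \eqref{powers}.

Let $e=4$. The reduction over $F$ has an automorphism of order $4$, so it is supersingular. The eight points of order $3$ therefore lie in the formal group, and their valuations sum to $v(3)=1$. If $\tau$ had order $2$ modulo $3$, they would all be defined over $F$ and have valuation at least $1/4$, which is absurd. So $\tau$ has order $8$, and $\tau^2\in Z_3$ is not scalar modulo $3$.
\end{proof}

\subsection{Primes of potentially multiplicative reduction}

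At such a prime, inertia has infinite image at every other prime, and \eqref{powers} is not available. We first restrict the possibilities for $G(\ell)$. Fibre products of the kind that occur in the next proof and in Lemma \ref{levelfour} were studied systematically by computer in \cite{danielsgj}; we include the arguments that we need.

\begin{lemma}\label{multtypes}
Suppose that $E$ has potentially multiplicative reduction at $\ell\geq5$.

\noindent (a) If $G(\ell)$ is of type (D4), then $\ell=5$.

\noindent (b) If $G(\ell)$ is of type (D3), then $\ell\in\{5,7\}$ and $E(\Q)[2]=0$.

\noindent (c) If $\ell\geq17$, then $G(\ell)=\GL_2(\F_\ell)$.
\end{lemma}
\begin{proof}
By \eqref{tate}, $G(\ell)$ has an element with eigenvalues in $\F_\ell$ and projective order $\ell-1\geq4$. This proves (a). It also shows that the Cartan subgroup in (b) is split, so that $\ell\in\{5,7\}$ by Theorem \ref{known}(b). Part (c) now follows from Theorem \ref{known}(a). It remains to exclude a rational point of order $2$ in (b).

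If $\ell=7$, such a curve $E$ has two independent $7$-isogenies over a quadratic field, and so gives a non-cuspidal non-CM point of degree at most $2$ on $X_0(98)$. There is no such rational point by Theorem \ref{known}(a), and all non-cuspidal quadratic points of $X_0(98)$ are CM points by \cite{quadratic}.

If $\ell=5$, then $E$ gives a rational point on the smooth model $Y\simeq X_0(50)/w_{25}$ of the fibre product of $X_0(2)$ and $X_{\mathrm{s}}^+(5)$. This is an elliptic curve of conductor $50$, and every elliptic curve of conductor $50$ has at most five rational points \cite{cremona}. Two cusps of $Y$ are rational. Since $5$ splits in $\Q(i)$, three further rational points come from CM curves: the curve $y^2=x^3-x$ with either of the $2$-torsion points $(0,0)$ and $(1,0)$, and a curve with $j=66^3$. So $Y(\Q)$ has no point corresponding to $E$.
\end{proof}

In the remaining cases we compare the actions of inertia on $E[\ell]$ and on the $2$-adic Tate module.

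\begin{lemma}\label{mult}
Let $\ell\in\{3,5,7\}$. Suppose that $E$ has potentially multiplicative reduction at $\ell$, that $E(\Q)[2]=0$, and that $G(\ell)$ is irreducible and, if $\ell=7$, of type (D3). Then $P_\ell(\ell)\neq1$. If $\ell=3$ and $G(3)=\GL_2(\F_3)$, then $P_3(3)$ is not scalar.
\end{lemma}
\begin{proof}
For $k\geq0$, let $\Sigma_k$ be the kernel of $\SL_2(\Z_2)\to\SL_2(\Z/2^k\Z)$. We begin with an observation.
\begin{enumerate}
\item[($*$)] If $N\in\mathrm{M}_2(\Z_2)$ satisfies $N^2=0$ and $N\not\equiv0\bmod2$, then the $G$-conjugates of $I+2^kN$ generate $\Sigma_k$ topologically.
\end{enumerate}
Indeed, $G(2)$ permutes the three nonzero nilpotent matrices over $\F_2$ transitively. These matrices span the space of matrices of trace zero, and the corresponding transvections generate $\SL_2(\F_2)$. Hence, for each $i\geq0$, the conjugates of $(I+2^kN)^{2^i}=I+2^{k+i}N$ generate the $(k+i)$-th layer of $\SL_2(\Z_2)$.

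After a twist we may assume that the reduction is multiplicative. By Lemma \ref{commutator} we may also assume that $V_\ell(\ell)$ is scalar. Choose $\tau\in I_\ell$ which topologically generates a pro-$2$ group and whose determinant generates the Sylow $2$-subgroup of $\F_\ell^\times$. By \eqref{tate}, we have $\tau_q=I$ for $q\notin\{2,\ell\}$, the component $u:=\tau_2$ is unipotent, and $s:=\tau\bmod\ell$ is not scalar. In particular $u\neq I$, since otherwise $\tau\in V_\ell$. Write $u=I+2^kN$ with $N$ as in ($*$).

The closed normal subgroup of $G$ generated by $\tau$ projects onto $\Sigma_k$, with kernel contained in $V_\ell$. This yields a continuous $G$-equivariant homomorphism
\[
\theta:\Sigma_k\longrightarrow G(\ell)/V_\ell(\ell),\qquad\theta(u)=s.
\]
If $-I\in V_\ell(\ell)$, then $-I\in P_\ell$, because $v^{\ell^i}\to-I$ for any $v\in V_\ell$ with $v\equiv-I\bmod\ell$. So to prove $P_\ell(\ell)\neq1$, it is enough to show that the scalar group $V_\ell(\ell)$ cannot have odd order.

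\smallskip
\noindent\textbf{Case 1: $\ell\in\{3,7\}$.} Here $s^2=I$, so $\theta$ kills $\Sigma_{k+1}$, by ($*$) applied to $u^2$. Modulo $\Sigma_{k+1}$ the element $u$ has three conjugates. Thus $s$ has one or three conjugates in $G(\ell)/V_\ell(\ell)$.

If $\ell=3$ and $G(3)=\GL_2(\F_3)$, this is already absurd, since $s$ maps to a transposition in $S_4$. So in that case $V_3(3)$ is not scalar, and Lemma \ref{commutator} gives the last assertion of the lemma.

Otherwise the number of conjugates of $s$ in $G(\ell)$ is a power of $2$ greater than $1$. For $\ell=3$ this is because $G(3)$ is a $2$-group. For $\ell=7$ it is because the cyclic group $I_7(7)$ has projective order $6$, and so lies in the Cartan subgroup. Distinct involutions remain distinct modulo a central subgroup of odd order. Hence $|V_\ell(\ell)|$ is even.

\smallskip
\noindent\textbf{Case 2: $\ell=5$.} If $V_5(5)$ has odd order, it is trivial. Then $\chi:=\det\circ\,\theta$ is a $G$-invariant character of $\Sigma_k$ of order $4$. Choose a basis of $\Z_2^2$ in which $c_2=\left(\begin{smallmatrix}1&*\\0&-1\end{smallmatrix}\right)$. Then $c$ conjugates $u_0:=\left(\begin{smallmatrix}1&2^k\\0&1\end{smallmatrix}\right)$ to its inverse, so $\chi(u_0)^2=1$. By ($*$) it follows that $\chi^2=1$, a contradiction.
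\end{proof}

\subsection{Completion of the proof}

The implication from right to left in Theorem \ref{secondthm} is trivial. Let $\ell\geq5$. We must show that $P_\ell^{[k]}\neq1$, unless $\ell=5$, $k=0$ and $G(5)$ is abelian.

Let $D\subseteq M$ be the closed commutator subgroup of the closed subgroup of $G$ generated by squares, and let $D_q$ be its projection to $\GL_2(\Z_q)$. For $q\leq3$, the group $D_q$ is pro-$\{2,3\}$. For $q\geq5$, according to the four types, $D(q)$ is $\SL_2(\F_q)$, a $q$-group, trivial, or a $\{2,3\}$-group. So for $q\neq\ell$, neither $\Z/\ell\Z$ nor $\PSL_2(\F_\ell)$ is a composition factor of $D_q$. Now $D_\ell/(D\cap P_\ell)$ is a quotient of the projection of $D$ to $\prod_{q\neq\ell}D_q$. By Lemma \ref{subdirect},
\begin{equation}\label{goursat}
D_\ell/(D\cap P_\ell)\text{ has no composition factor $\Z/\ell\Z$ or $\PSL_2(\F_\ell)$.}
\end{equation}

\smallskip
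\noindent\textbf{Case 1: $G(\ell)=\GL_2(\F_\ell)$.} By \eqref{goursat} we have $P_\ell(\ell)=\SL_2(\F_\ell)$. Hence $P_\ell=\SL_2(\Z_\ell)$ by \cite[IV, \S3.4, Lemma 3]{serre68}.

\smallskip
\noindent\textbf{Case 2: $G(\ell)$ is non-abelian of type (D2).} Then $G(\ell)$ contains the unipotent subgroup of order $\ell$. The group $G$ acts on this subgroup through $\psi:=\chi_1/\chi_2$, where $\chi_1,\chi_2$ are the diagonal characters, and $\psi(c)=-1$. By (L2) it suffices to show that $\ell$ divides $|P_\ell(\ell)|$. If $\psi^2\neq1$, then $D(\ell)$ has order $\ell$, and \eqref{goursat} gives the claim.

Suppose that $\psi^2=1$. Since $\psi$ and $\det$ agree modulo squares in $\F_\ell^\times$, we have $\ell\equiv3\bmod4$, and $\psi$ cuts out $\Q(\sqrt{-\ell})$. The projective representation cuts out a cyclic extension of degree $\ell$ of this field. The class number of $\Q(\sqrt{-\ell})$ is less than $\ell$, so this extension ramifies above some prime $p$. Hence there is $\tau\in I_p$, topologically generating a pro-$\ell$ group, which has order $\ell$ modulo $\ell$. The commutator $[\tau,c]\in M$ also has order $\ell$ modulo $\ell$.

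If $p=\ell$, then $\tau\in W_\ell\subseteq V_\ell$, so $[\tau,c]\in P_\ell$. If $p\neq\ell$, then the reduction at $p$ is potentially multiplicative, because $\ell\nmid24$. By \eqref{tate} we have $\tau_q=I$ for $q\notin\{p,\ell\}$. If also $\tau_p=I$, then again $[\tau,c]\in P_\ell$. If not, \eqref{tate} gives $p\equiv1\bmod\ell$, so $p\geq23$. Then $P_p=\SL_2(\Z_p)$ by Lemma \ref{multtypes}(c) and Case 1. Dividing $[\tau,c]$ by its component at $p$ produces the required element of $P_\ell$.

\smallskip
\noindent\textbf{Case 3: $G(\ell)$ is abelian.} By Theorem \ref{known}(c) we have $\ell=5$, and we may take $G(5)$ to be diagonal. If $G_5^{[1]}$ consisted of diagonal matrices, then $G(25)$ would be a central extension of an abelian $2$-group by a $5$-group. It would thus be abelian, contrary to Theorem \ref{known}(c). So some $w\in G$ is congruent to $I+5A$ modulo $25$, with $A$ not diagonal modulo $5$.

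Take $g\in G$ whose determinant is not a square modulo $5$. The ratio of its diagonal entries modulo $5$ has order $4$, so $[w^2,g^2]\in D$ is trivial modulo $5$ but not modulo $25$. As $D_5$ is a pro-$5$ group, \eqref{goursat} gives $D_5\subseteq P_5$. Thus $P_5^{[1]}\neq1$, and (L1) handles all $k\geq1$.

\smallskip
\noindent\textbf{Case 4: $G(\ell)$ is of type (D3) or (D4).} By Lemma \ref{inertia}(a) there is $w=I+\ell A\in W_\ell\subseteq V_\ell$ with $A$ non-scalar modulo $\ell$. Choose $g\in G$ which does not commute with $A$ modulo $\ell$. Then $[w,g]$ gives a nontrivial element of $P_\ell^{[1]}$, and (L1) handles all $k\geq1$.

Let $k=0$. If the reduction at $\ell$ is potentially good, apply Lemmas \ref{inertia}(b) and \ref{commutator}. If it is potentially multiplicative and $E(\Q)[2]=0$, apply Lemmas \ref{multtypes} and \ref{mult}. In the remaining case $G_2$ is a pro-$2$ group, and Lemma \ref{multtypes} shows that $\ell=5$ and that $G(5)$ has projective image $S_4$. Take $\tau\in I_5$ which topologically generates a pro-$2$ group and maps to a $4$-cycle. Choose $g\in G$ such that $[\tau,g]$ maps to a $3$-cycle. By \eqref{tate}, this commutator is trivial outside $\{2,5\}$. Its pro-$3$ part is trivial at $2$ as well, so it lies in $P_5$, and it is nontrivial modulo $5$. This proves Theorem \ref{secondthm}. \hfill$\Box$

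\medskip
For large primes the same arguments bound the size of the layers.

\begin{proposition}\label{large}
For every prime $\ell>163$ and every $k\geq0$, we have
\[
|P_\ell^{[k]}|\geq\frac{\ell-1}{3}\qquad\text{and}\qquad|V_\ell^{[k]}|\geq\frac{(\ell-1)^2}{18}.
\]
\end{proposition}
\begin{proof}
If $G(\ell)=\GL_2(\F_\ell)$, this follows from Case 1. Otherwise the reduction at $\ell$ is potentially good, by Lemma \ref{multtypes}(c). Type (D2) is excluded by Theorem \ref{known}(a). Lemma \ref{inertia}(b) gives $z\in Z_\ell(\ell)$ of projective order at least $(\ell-1)/3>4$. So $G(\ell)$ is of type (D3), and $z$ lies in the Cartan subgroup.

Let $g\in G(\ell)$ lie outside the Cartan subgroup. Conjugation by $g$ exchanges the two eigenvalues of $z$, so
\begin{equation}\label{cartancomm}
\text{the order of $[z,g]\in P_\ell(\ell)$ equals the projective order of $z$.}
\end{equation}
Also $|\det V_\ell(\ell)|\geq(\ell-1)/6$ by \eqref{powers}. This settles $k=0$.

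By Theorem \ref{secondthm}, $|P_\ell^{[1]}|\geq\ell$. An element of $W_\ell$ of determinant $1+\ell$ then shows that $|V_\ell^{[1]}|\geq\ell^2$. Now apply (L1).
\end{proof}

\section{A criterion for $C_{E,m,a,n}=0$ and a proof of Theorem \ref{mainthm}}\label{criterion}

We first interpret $C_{E,m,a,n}$ as the measure of a coset from which smaller cosets have been removed. Theorem \ref{secondthm} will allow us to discard all primes $\ell\geq5$, with one exception. That exception is treated in Section \ref{fivesection}.

\subsection{The constant $C_{E,m,a,n}$ as a measure}

Let $\nu$ be the Haar probability measure on $G$. For square-free $d$, put
\[
\begin{split}
X_d&:=\{g\in G: g\equiv I\bmod md,\ \det g\equiv a\bmod n\},\\
H_d&:=\{g\in G: g\equiv I\bmod md,\ \det g\equiv 1\bmod n\},
\end{split}
\]
and write $X:=X_1$ and $H:=H_1$. The group $H_d$ is normal in $G$, with fixed field $L_{md}$. The set $X_d$ is a coset of $H_d$ if $\delta(md)=1$, and is empty otherwise. For a finite set $S$ of primes, let
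\[
Y_S:=X-\bigcup_{\ell\in S}X_\ell.
\]
Since $X_d=\bigcap_{\ell\mid d}X_\ell$ for $d>1$, inclusion-exclusion shows that $\nu(Y_S)$ is the part of the sum \eqref{defC} in which all prime factors of $d$ lie in $S$. We have $[L_{md}:\Q]\geq\prod_{\ell\mid d}|V_\ell(\ell)|$, so \eqref{defC} converges absolutely by Proposition \ref{large}. Therefore
\begin{equation}\label{measure}
C_{E,m,a,n}=\inf_S\nu(Y_S).
\end{equation}

For a prime $\ell$, put $b_\ell:=[H\cap V_\ell:H_\ell\cap V_\ell]$. With $k=v_\ell(m)$, the definitions give
\begin{equation}\label{bl}
b_\ell\geq|P_\ell^{[k]}|,\qquad\text{and}\qquad b_\ell=|V_\ell^{[k]}|\ \text{ if }\ell\nmid n.
\end{equation}

\begin{lemma}\label{sieve}
If $\ell\notin S$, then $\nu(Y_{S\cup\{\ell\}})\geq(1-1/b_\ell)\,\nu(Y_S)$.
\end{lemma}
\begin{proof}
The group $H\cap V_\ell$ lies in $H_q$ for every prime $q\neq\ell$, so it preserves $Y_S$ under translation. The translates of $Y_S\cap X_\ell$ by representatives of the $b_\ell$ cosets of $H_\ell\cap V_\ell$ are disjoint subsets of $Y_S$. Hence $\nu(Y_S\cap X_\ell)\leq\nu(Y_S)/b_\ell$.
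\end{proof}

\subsection{Curves with abelian $5$-division field}\label{fivesection}

When $G(5)$ is abelian, we will show that the primes $2$ and $3$ can be controlled in place of $5$. This requires one Diophantine computation.

\begin{lemma}\label{levelfour}
If $G(5)$ is abelian, then $G(4)$ does not normalize a subgroup of order $3$ of $\GL_2(\Z/4\Z)$.
\end{lemma}
\begin{proof}
Suppose that it does. The normalizer is the subgroup of index $4$ studied in \cite{dokchitser}, where it is shown that then $j_E=-4x^3(x+8)$ for some $x\in\Q$. On the other hand, $E$ has two rational subgroups of order $5$. By the classical parametrization of $X_0(5)$, each of them gives $t\in\Q^\times$ with $j_E=(t^2+10t+5)^3/t$. In particular $j_E\neq0$ and $x\neq0$.

Put $z:=(t^2+10t+5)/x$. Equating the two expressions for $j_E$ gives
\[
z^4+32tz+4t(t^2+10t+5)=0.
\]
With $y:=z+t+1$ and $b:=z^2-2z-4$, this becomes
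\[
b^2+12by+(28-12z)y^2+4y^3=0.
\]
As $z$ is rational, $b\neq0$, and so $y\neq0$. Put $v:=b/y$. Multiplying the last equation by $v/y^2$ and completing the square in $z$, we find
\[
(2z-3v-2)^2=(1-v)(v^2+4v+20).
\]
Thus $(\xi,\eta):=(-1-v,\,2z-3v-2)$ lies on the curve $\eta^2=\xi^3+13\xi+34$. This curve has conductor $80$ and Mordell--Weil group $\Z/4\Z$ \cite{cremona}, and its affine rational points are $(-2,0)$ and $(3,\pm10)$. They give $(v,z)=(1,5/2)$, $(-4,0)$, $(-4,-10)$, and hence $t=-25/4$, $0$, $-20$ respectively.

The value $t=0$ is excluded. The other two give $j$-invariants of opposite signs, neither of which is $0$ or $1728$. So $j_E$ lies below only one rational point of $X_0(5)$. But $E$ has no geometric automorphisms other than $\pm1$, so its two subgroups of order $5$ define distinct points. This is a contradiction.
\end{proof}

\begin{proposition}\label{five}
Suppose that $G(5)$ is abelian. Then $3$ divides $|G(2)|$, we have $P_3(3)\neq1$, and $P_2^{[k]}\neq1$ for all $k\geq1$.
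\end{proposition}
\begin{proof}
A curve $5$-isogenous to $E$ has a rational cyclic isogeny of degree $25$. By Theorem \ref{known}(a), the groups $G(2)$ and $G(3)$ are therefore irreducible. In particular $3$ divides $|G(2)|$.

If the reduction at $3$ is potentially good, then $\Phi_3$ injects into the $2$-group $G(5)$, since the kernel of $\GL_2(\Z_5)\to\GL_2(\F_5)$ is torsion-free. So Lemmas \ref{three} and \ref{commutator} apply. If it is potentially multiplicative, Lemma \ref{mult} applies. Either way $P_3(3)\neq1$, and $P_3(3)$ is not scalar if $G(3)=\GL_2(\F_3)$.

Next we claim that, for odd $q$, the group $G_q/V_q$ has no chief factor of order $4$. It suffices to consider $G(q)/V_q(q)$. The abelian chief factors of a $2$-group, or of a group of type (D1), (D2) or (D3), have prime order. So we may assume that $G(q)$ has projective image $S_4$, and then $q\neq5$. The group $V_q(q)$ is not scalar: we have just seen this for $q=3$, and for $q\geq7$ it follows from Lemmas \ref{multtypes}(a), \ref{inertia}(b) and \ref{commutator}. Its image in $S_4$ thus contains the normal subgroup of order $4$, and the claim follows.

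The kernel of $G\to\prod_{q\text{ odd}}G_q/V_q$ is $\prod_qV_q$, so $G(4)/V_2(4)$ is a quotient of the image of this map. By Lemma \ref{subdirect},
\begin{equation}\label{nofour}
G(4)/V_2(4)\text{ has no chief factor of order }4.
\end{equation}

Let $\omega\in G_2$ have order $3$, and identify $G_2^{[1]}$ with a subspace of $\mathrm{M}_2(\F_2)$ by $I+2A\mapsto A$. Under conjugation by $\omega$ we have $\mathrm{M}_2(\F_2)=\F_2[\omega]\oplus B$. Here $\F_2[\omega]$ is the fixed space, while $B$ is irreducible of order $4$, is stable under $G$, and consists of matrices of trace zero.

If $G_2^{[1]}$ did not contain $B$, it would commute with $\omega$. Then $G_2^{[1]}\times\langle\omega\rangle$ would have index at most $2$ in $G(4)$, making $\langle\omega\rangle$ normal, contrary to Lemma \ref{levelfour}. So $B\subseteq G_2^{[1]}$, and \eqref{nofour} forces $B\subseteq V_2^{[1]}$. Taking commutators with $\omega$ gives $B\subseteq P_2^{[1]}$.

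Finally, take $I+2A\in P_2$ with $A\bmod2\in B-\{0\}$. Its square is $I+4(A+A^2)$. Modulo $2$ the matrix $A^2$ is scalar and $A$ is not, so $P_2^{[2]}\neq1$. Now apply (L1).
\end{proof}

\subsection{Proof of parts (a) and (b) of Theorem \ref{mainthm}}

Condition (i) says that $X=\emptyset$. Condition (ii) says that $X_\ell=X\neq\emptyset$ for some $\ell\leq5$. Condition (iii) says that $X_2$ and $X_3$ are the two cosets in $X$ of one subgroup of index $2$ in $H$. Each condition implies $Y_{\{2,3,5\}}=\emptyset$, and so $C_{E,m,a,n}=0$ by \eqref{measure}.

Assume now that none of them holds. If $X=X_2\cup X_3$, then these two proper subcosets each have measure $\nu(X)/2$, and they are disjoint. This is condition (iii). Hence $Y_{\{2,3\}}\neq\emptyset$. We claim that
\begin{equation}\label{thirty}
Y_{\{2,3,5\}}\neq\emptyset.
\end{equation}

Suppose not, and let $S\subseteq\{2,3,5\}$ be minimal with $Y_S=\emptyset$. Then $5\in S$. For $\ell\in S$, the set $X_\ell$ is nonempty and different from $X$, so $H/H_\ell\neq1$. Moreover $Y_{S-\{\ell\}}$ is open and nonempty, so $b_\ell=1$ by Lemma \ref{sieve}. For $\ell=5$, Theorem \ref{secondthm} and \eqref{bl} show that $5\nmid m$ and that $G(5)$ is abelian. In particular $H/H_5$ is a $2$-group.

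Proposition \ref{five} now applies. If $3\in S$, it gives $3\mid m$, so $H/H_3$ is a nontrivial $3$-group. If $2\in S$, it shows that $m$ is odd, so $H/H_2$ is a nontrivial normal subgroup of $G(2)$, which has order $3$ or $6$. Hence $3$ divides $[H:H_\ell]$ for each $\ell\in S-\{5\}$. As $[H:H_5]$ is a power of $2$, it follows that $3$ divides $[H_5:H_5\cap H_\ell]$.

Choose $g\in X-X_5$. The coset $gH_5\subseteq X$ is disjoint from $X_5$, and each $X_\ell$ with $\ell\in S-\{5\}$ covers at most one third of it. There are at most two such $\ell$, so $Y_S\neq\emptyset$. This contradiction proves \eqref{thirty}.

The set $Y_{\{2,3,5\}}$ is a union of cosets of $H_{30}$, and $[H:H_{30}]\leq30^4$. By \eqref{measure} and Lemma \ref{sieve},
\[
C_{E,m,a,n}\geq\frac{1}{30^4\,[L_m:\Q]}\prod_{\ell\geq7}\left(1-\frac1{b_\ell}\right).
\]
By \eqref{bl}, Theorem \ref{secondthm} and Proposition \ref{large}, the product is at least
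\[
\prod_{7\leq\ell\leq163}\frac12\ \cdot\prod_{\ell>163}\left(1-\frac{18}{(\ell-1)^2}\right)\cdot\prod_{\substack{\ell>163\\ \ell\mid n}}\left(1-\frac{3}{\ell-1}\right).
\]
Since $1-3/(\ell-1)=(1-1/\ell)^3(1+O(\ell^{-2}))$, this exceeds a positive absolute constant times $(\phi(n)/n)^3$. Parts (a) and (b) follow. \hfill$\Box$

\subsection{Proof of part (c) of Theorem \ref{mainthm}}

If $L_{5m}=L_m$, then $b_5=1$, and the first assertion follows from \eqref{bl} and Theorem \ref{secondthm}. Assume (iii). Then $H/H_3$ has order $2$, so $3\nmid m$.

Suppose in addition that $m$ is odd. Then $H/H_2$ is a normal subgroup of order $2$ of $G(2)\subseteq S_3$, so $|G(2)|=2$. Thus $E$ has a rational point of order $2$, and $G_2$ is a pro-$2$ group. Consequently $\Phi_q$ is a $2$-group at every odd prime $q$ of potentially good reduction. Also $K_3\subseteq L_{2m}\subseteq K_m\Qab$, which means that
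\begin{equation}\label{absorbed}
g\in M,\ g\equiv I\bmod m\quad\Longrightarrow\quad g\equiv I\bmod3.
\end{equation}
We will deduce that $G(3)$ is abelian.

Suppose that $G(3)$ is irreducible. There is an element of $G$ which is scalar modulo $m$ but not modulo $3$. For potentially good reduction at $3$, it is given by Lemma \ref{three}. For potentially multiplicative reduction, take $\tau\in I_3$ which topologically generates a pro-$2$ group and has determinant $-1$ modulo $3$, and use \eqref{tate}. Its commutator with a suitable element of $G$ contradicts \eqref{absorbed}.

Suppose that $G(3)$ is reducible and non-abelian. Then $M(3)$ has order $3$, and $G$ acts on it through $\det\bmod3$. By \eqref{absorbed}, the map $M\to M(3)$ factors through the projection to $\prod_{q\mid m}M_q$, and it kills $P_q$ for $q\mid m$. By Lemma \ref{subdirect}, $M(3)$ is $G$-isomorphic to a chief factor of $M(q)/P_q(q)$ for some $q\mid m$. Here $q\geq5$, and we exclude each type in turn.
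\begin{enumerate}
\item[(D1)] We have $M(q)=P_q(q)$.
\item[(D2)] The group $M(q)$ is a $q$-group.
\item[(D3)] The group $M(q)$ lies in the determinant one part of the Cartan subgroup, which is cyclic of order $r'\in\{q-1,q+1\}$. By Lemma \ref{multtypes}(b) the reduction at $q$ is potentially good, and so $f\leq2$. Take $\tau$ and $r$ as in Lemma \ref{inertia}(b). If $r/f>2$, then $\tau^f$ lies in the Cartan subgroup, so $r/f$ divides $r'$ and hence $r=r'$. The computation \eqref{cartancomm} then gives $[M(q):P_q(q)]\leq2$. Otherwise $(q,r,f)=(5,4,2)$ and $\tau$ has projective order $4$, so $r'=4$. In neither case is there a factor of order $3$.
\item[(D4)] The only chief factor of order $3$ of $M(q)$ is the quotient of order $3$ of $A_4$. The group $G$ acts on it through the sign character of $S_4$. This is the quadratic character of conductor $q$, and so differs from $\det\bmod3$.
\end{enumerate}

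Hence $G(3)$ is abelian. It lies in a split Cartan subgroup, so $[K_3:\Q]\leq4$. A curve with $j_E=1728$ has no rational $3$-isogeny. A curve with $j_E=0$ and a rational point of order $2$ has a model $y^2=x^3+b^3$, and then $\sqrt[3]{4}\in K_3$, so that $K_3$ is non-abelian. Therefore $j_E\notin\{0,1728\}$, and Theorem \ref{JL}(a) shows that $E$ is a specialization of $\mathbb{E}$. \hfill$\Box$

\subsection{Proof of Corollary \ref{primescor}}

Suppose that $p\geq7$ is a good prime with $p\equiv a\bmod n$ and $d_p(E)=m$. Then $p\nmid30mn$, and a Frobenius element at $p$ lies in $Y_{\{2,3,5\}}$. Each of (i), (ii), (iii) makes this set empty, which proves the first assertion.

For the second we follow Serre's argument (see \cite{cojocarumurty}). Fix $y>163$ and let $S$ be the set of primes up to $y$. By the Chebotarev density theorem, the primes whose Frobenius elements lie in $Y_S$ have density $\nu(Y_S)$. With finitely many exceptions, they include all primes counted by $\pi_{E,m,a,n}$, and any other one $p\leq x$ splits completely in some $K_\ell$ with $y<\ell\leq\sqrt{x}+1$.

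Under GRH, the number of good primes $p\leq x$ that split completely in $K_\ell$ is
\[
\frac{\Li(x)}{[K_\ell:\Q]}+O\left(x^{1/2}\log(\ell N_Ex)\right).
\]
We use this for $\ell\leq x^{1/3}$, together with the bound $[K_\ell:\Q]\geq(\ell-1)^2/18$. For larger $\ell$, note that the trace of Frobenius of such a prime satisfies $|a_p|\leq2\sqrt{x}$, $a_p\equiv2\bmod\ell$ and $p\equiv a_p-1\bmod\ell^2$. The number of such primes is thus $O((\sqrt{x}/\ell+1)(x/\ell^2+1))$. The total over all $\ell>y$ is $O_E(\Li(x)/y+x^{5/6}\log x)$. Let $x\to\infty$ and then $y\to\infty$, and apply \eqref{measure} and Theorem \ref{mainthm}. \hfill$\Box$

\begin{remark}
We leave two refinements of Theorem \ref{mainthm} open.

First, for even $m$ we have not determined which curves, if any, satisfy (iii).

Second, we do not know the best exponent in part (b). It is at least $1$. Indeed, let $E$ have CM by an order $\mathcal{O}$. Choose $m$ divisible by $6\operatorname{disc}\mathcal{O}$ such that $G$ contains all units of $\mathcal{O}\otimes\hat\Z$ congruent to $1$ modulo $m$. For $a=1$ and $n$ prime to $m$, the set $X$ is the direct product of its local components, and
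\[
[L_m:\Q]\,C_{E,m,1,n}\asymp\prod_{\ell\mid n}\left(1-\frac1{\ell\pm1}\right)\asymp\frac{\phi(n)}{n}.
\]
For curves without CM, a positive answer to Serre's uniformity question \cite[\S4.3]{serre72} would give $P_\ell=\SL_2(\Z_\ell)$ for all $\ell$ beyond an absolute bound. The factor $(\phi(n)/n)^3$ could then be omitted for these curves.
\end{remark}

\end{document}
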